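\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[section]

\newcommand{\HH}{\mathcal{H}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cp}{\operatorname{cp}}

\title{A short proof of the Ramsey-type theorem\\ for path covers and path partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{path cover number} (resp.\ \emph{path partition number}) of a graph is the least number of paths (resp.\ disjoint paths) that together contain all its vertices.
Chiba and Furuya determined the finite families of connected forbidden induced subgraphs which keep these numbers bounded on connected graphs.
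We give a short, self-contained proof of their theorem.
Its main step shows that a breadth-first search tree of a suitable minimal connected dominating set has few leaves.
The proof uses Ramsey's theorem once, and it yields the bound $2^{O(n^{2})}$, where $n$ is the size parameter of the forbidden subgraphs.
\end{abstract}

\noindent
{\it Key words and phrases.}
path cover number, path partition number, forbidden subgraph, connected dominating set

\noindent
{\it AMS 2020 Mathematics Subject Classification.}
05C38, 05C55, 05C69.

\section{Introduction}\label{sec1}

We work with finite simple undirected graphs, and our basic terminology is that of \cite{D}.

We write $G[X]$ for the subgraph of a graph $G$ induced by $X\subseteq V(G)$, and $\alpha(G)$ for the independence number of $G$.
The set $X$ is \emph{dominating} if every vertex outside $X$ has a neighbor in $X$; it is a \emph{connected dominating set} if $G[X]$ is also connected.
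As usual, $P_n$ is the path on $n$ vertices and $K_{1,n}$ is the star with $n$ leaves.
The \emph{Ramsey number} $R(n,n)$ is the least $R$ such that any $R$ vertices of a graph include a clique or an independent set of size $n$.

A graph is \emph{$\HH$-free} if none of its induced subgraphs is isomorphic to a member of the family $\HH$.
Following \cite{FKLOPS}, $\HH\leq \HH'$ means that no member of $\HH'$ is $\HH$-free.
In that case all $\HH$-free graphs are $\HH'$-free.

A \emph{path cover} of $G$ is a family of paths of $G$, not necessarily induced, which together contain every vertex.
It is a \emph{path partition} if the paths are vertex-disjoint.
The smallest sizes of such families are denoted by $\pc(G)$ and $\pp(G)$, respectively.
We are concerned with two properties of a family $\HH$:
\begin{enumerate}
\item[{\bf (A1)}] $\pc$ is bounded on the class of connected $\HH$-free graphs.
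\item[{\bf (A2)}] $\pp$ is bounded on the class of connected $\HH$-free graphs.
\end{enumerate}

For $n\geq 2$, let $K^*_n$ be the complete graph of order $n$ with a pendant edge attached at each vertex.
Four more graphs are built from two disjoint paths $y_1\cdots y_n$ and $z_1\cdots z_n$, called the \emph{arms}, and two further vertices $x_1,x_2$:
\begin{itemize}
\item $F^{(1)}_n$ has the additional edges $x_1y_1$, $x_1z_1$, $x_1x_2$, and $F^{(2)}_n=F^{(1)}_n+y_1z_1$;
\item $F^{(3)}_n$ has the additional edges $x_1y_1$, $x_1z_1$, $x_2y_1$, $x_2z_1$, and $F^{(4)}_n=F^{(3)}_n+y_1z_1$.
\end{itemize}
(In \cite{CF}, $F^{(i)}_n$ is called $F^{(i)}_{n,n}$.)
The purpose of this paper is to give a simpler proof of the next theorem; this is done in Section~\ref{sec2}.

\begin{thm}[Chiba and Furuya~\cite{CF}]\label{main}
For a finite family $\HH$ of connected graphs,
\begin{enumerate}[\upshape(i)]
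\item {\upshape(A1)} holds if and only if $\HH\leq\{K_{1,n},K^*_n,F^{(1)}_n,F^{(2)}_n\}$ for some $n\geq 2$;
\item {\upshape(A2)} holds if and only if $\HH\leq\{K_{1,n},K^*_n,F^{(1)}_n,F^{(2)}_n,F^{(3)}_n,F^{(4)}_n\}$ for some $n\geq 2$.
\end{enumerate}
\end{thm}

The proof in \cite{CF} starts from a longest induced path and arranges the vertices that are not attached only to its middle part in layers around its two ends.
Its most technical step shows that there are at most about $n^2$ layers.
A separate Ramsey-type lemma then bounds the independence number of each layer in terms of that of the previous one.
The sequel on digraphs \cite{CF2} reuses this decomposition.
We need neither the bound on the number of layers nor the recursion.
Instead we pass to a minimal connected dominating set of bounded degree.
By minimality, its breadth-first search tree can branch only near the root and near the leaves, so it splits into boundedly many induced paths.
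This reduces the theorem to graphs with a dominating induced path.

Our argument draws on two lines of earlier work.
The first concerns Hamiltonian paths.
Duffus, Gould and Jacobson~\cite{DGJ} found such a path in every connected $\{K_{1,3},K^*_3\}$-free graph, and Brandst\"adt, Dragan and K\"ohler~\cite{BDK} obtained one by inserting the remaining vertices into a dominating induced path.
Our insertion step, Lemma~\ref{lem-insert}, is a condensed form of \cite[Lemmas~2.5 and 2.8]{CF}.
The three local configurations in the proof of Lemma~\ref{lem-paths} also occur in \cite{CF}, and shortest paths from a root are used in a similar setting in \cite{CF3}.
The second line is the study of the structure of connected dominating sets by Bacs\'o~\cite{B}, Tuza~\cite{T}, and Camby and Schaudt~\cite{CS}.
Lemma~\ref{lem-degree} can be deduced from the general theorem of \cite{B,T}, but we prove it directly by a standard cut-vertex argument.
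What is new here is the reduction in Lemma~\ref{lem-paths}.

The same approach covers the companion result for cycles.
Define $\cc(G)$ and $\cp(G)$ like $\pc(G)$ and $\pp(G)$, with cycles, single edges and single vertices in place of paths.
The following theorem is proved in Section~\ref{sec3}.

\begin{thm}[Chiba and Furuya~\cite{CF}]\label{main2}
For a family $\HH$ of connected graphs, these three statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\cc$ is bounded on the class of connected $\HH$-free graphs;
\item $\cp$ is bounded on the class of connected $\HH$-free graphs;
\item $\HH\leq\{K_{1,n},K^*_n,P_n\}$ for some $n\geq 2$.
\end{enumerate}
\end{thm}

We end the introduction with a remark on the constants.
Those of \cite{CF} arise by iterating a Ramsey function about $n^2$ times, whereas Theorem~\ref{thm-if} below gives $2n^2R(n,n)^{2n}=2^{O(n^2)}$.
No bound below $2^{\Omega(n\log n)}$ is possible.
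Indeed, for $n\geq 4$ the complete $(n-2)$-ary tree of height $n-1$ has maximum degree $n-1$, no cycle, and no path on $2n+1$ vertices.
It therefore avoids all six graphs in Theorem~\ref{main}, and it has $(n-2)^{n-1}$ leaves.

\section{Proof of Theorem~\ref{main}}\label{sec2}

\subsection{The ``if'' parts of Theorem~\ref{main}}

Fix $n\geq 2$. We prove the ``if'' parts in the following explicit form.

\begin{thm}\label{thm-if}
Let $G$ be a connected $\{K_{1,n},K^*_n,F^{(1)}_n,F^{(2)}_n\}$-free graph.
\begin{enumerate}[\upshape(i)]
\item We have $\pc(G)\leq 2n^2R(n,n)^{2n}$.
\item If $G$ is also $\{F^{(3)}_n,F^{(4)}_n\}$-free, then $\pp(G)\leq 2n^2R(n,n)^{2n}$.
\end{enumerate}
\end{thm}

We begin with two simple facts. The first is classical (see \cite{GM}).

\begin{fact}\label{fact-alpha}
Every graph $G$ satisfies $\pc(G)\leq\pp(G)\leq\alpha(G)$.
\end{fact}

Indeed, choose one end of each path of a smallest path partition.
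The chosen vertices are independent, since otherwise two of the paths could be joined.
The second fact restates the definition of $F^{(1)}_n$.

\begin{fact}\label{fact-pendant}
Let $P$ be an induced path of an $F^{(1)}_n$-free graph.
If a vertex outside $P$ has exactly one neighbor on $P$, then this neighbor is among the first $n$ or the last $n$ vertices of $P$.
\end{fact}

For an induced path $u_1\cdots u_m$ and indices $n\leq i<k\leq m-n+1$, we write
\[
A(i,k)=\{u_{i-n+1},\ldots,u_i\}\cup\{u_k,\ldots,u_{k+n-1}\}.
\]
These two segments will serve as the arms of a forbidden subgraph, with $u_i$ and $u_k$ in the roles of $y_1$ and $z_1$.

\begin{lem}\label{lem-degree}
Every connected $\{K_{1,n},K^*_n\}$-free graph $G$ has a connected dominating set $D$ such that $G[D]$ has maximum degree less than $R(n,n)$.
\end{lem}

\begin{proof}
Let $I$ be a maximal independent set of $G$, and let $H$ be a minimal connected induced subgraph of $G$ containing $I$.
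Since $I$ is dominating, so is $D=V(H)$.

Suppose that some vertex has degree at least $R(n,n)$ in $H$.
As $H$ is $K_{1,n}$-free, this vertex lies in a clique of $H$ of size $n+1$.
Hence $H$ has a clique $K$ of size $n$ disjoint from $I$.
For each $x\in K$, the graph $H-x$ is disconnected by minimality.
One of its components, say $C_x$, contains $K\setminus\{x\}$; choose a neighbor $y_x$ of $x$ in another component.
For every $x'\in K\setminus\{x\}$, both $x'$ and its neighbor $y_{x'}$ lie in $C_x$, so $y_x$ is distinct from and non-adjacent to both.
Thus $K\cup\{y_x:x\in K\}$ induces $K^*_n$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem-paths}
Every connected $\{K_{1,n},K^*_n,F^{(1)}_n,F^{(2)}_n\}$-free graph $G$ has a dominating set that can be partitioned into at most $R(n,n)^{2n}$ induced paths.
\end{lem}

\begin{proof}
Let $D$ be a minimal connected dominating set of $G$ contained in the set given by Lemma~\ref{lem-degree}.
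Let $T$ be a breadth-first search tree of $G[D]$.
Thus each path of $T$ starting at the root is a shortest path of $G[D]$, and so is induced in $G$.
By a leaf of $T$ we mean a vertex with no child.

Let $P=u_1\cdots u_m$ be a path of $T$ from the root $u_1$ to a leaf.
We show that
\begin{equation}\label{eq-child}
\text{if $n<i<m-n$, then $u_{i+1}$ is the only child of $u_i$.}
\end{equation}
Suppose that $u_i$ has another child $y$.
If every neighbor of $y$ in $G$ lay on $P$ or had a neighbor on $P$, then $D\setminus\{y\}$ would still be dominating.
It would also be connected, because each component of $G[D]-y$ contains a neighbor of $y$ and would therefore contain $P$.
So, by the minimality of $D$, the vertex $y$ has a neighbor $z\in V(G)\setminus V(P)$ with no neighbor on $P$.

Comparing distances from the root in $G[D]$, we see that the neighbors of $y$ on $P$ are among $u_i,u_{i+1},u_{i+2}$.
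Let $u_k$ be the last of these neighbors.
By Fact~\ref{fact-pendant}, $k\neq i$.
Now $A(i,k)\cup\{y,z\}$ induces $F^{(2)}_n$ if $k=i+1$, and $F^{(1)}_n$ if $k=i+2$.
This contradiction proves \eqref{eq-child}.

By \eqref{eq-child}, on the way from the root to any leaf we meet at most $2n$ vertices with more than one child, and each of them has fewer than $R(n,n)$ children.
Hence $T$ has at most $R(n,n)^{2n}$ leaves.
For each vertex that is not a leaf, keep the edge to just one of its children.
This partitions $D$ into descending paths of $T$, one for each leaf, and these paths are induced in $G$.
\end{proof}

It remains to treat a single dominating path.

\begin{lem}\label{lem-insert}
Let $G$ be a $\{K_{1,n},F^{(1)}_n\}$-free graph with an induced path $P=u_1\cdots u_m$ whose vertex set is dominating.
\begin{enumerate}[\upshape(i)]
\item We have $\pc(G)\leq 2n^2$.
\item If $G$ is also $\{F^{(3)}_n,F^{(4)}_n\}$-free, then $\pp(G)\leq 2n^2$.
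\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ consist of the vertices outside $P$ that have a neighbor among the first $n$ or the last $n$ vertices of $P$.
Since $G$ is $K_{1,n}$-free, $\pp(G[X])\leq\alpha(G[X])\leq 2n(n-1)$.
So it suffices to bound $\pc(G-X)$, or $\pp(G-X)$ in case (ii), by $2n$.

Let $Y=V(G)\setminus(V(P)\cup X)$.
Every vertex of $Y$ has at least two neighbors on $P$, by Fact~\ref{fact-pendant}.
Hence $Y$ is the disjoint union of the sets
\[
Y_i=\{y\in Y:\text{the first neighbor of $y$ on $P$ is $u_i$}\}\qquad(n<i<m-n).
\]
Note that $u_{i+1}$ also has two neighbors on $P$, the first of which is $u_i$.

\begin{claim}\label{claim}
If two vertices $y,y'\in Y_i\cup\{u_{i+1}\}$ are non-adjacent, then they have the same last neighbor on $P$, and $G$ contains an induced $F^{(3)}_n$ or $F^{(4)}_n$.
\end{claim}

To see this, let $u_k$ be the last vertex of $P$ adjacent to one of them, say to $y$.
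Then $i<k\leq m-n+1$.
Suppose that $y'u_k\notin E(G)$.
As $y'$ has two neighbors on $P$, we get $k\geq i+2$.
Then $u_1\cdots u_i\,y\,u_k\cdots u_m$ is an induced path on which $u_i$ is the only neighbor of $y'$, contrary to Fact~\ref{fact-pendant}.
So $y'u_k\in E(G)$, and $A(i,k)\cup\{y,y'\}$ induces $F^{(4)}_n$ if $k=i+1$, and $F^{(3)}_n$ otherwise.
This proves the claim.

\medskip
(i)
By Claim~\ref{claim} with $y'=u_{i+1}$, each vertex of $Y_i$ is adjacent to $u_{i+1}$ or $u_{i+2}$.
It is also adjacent to $u_i$.
So every path $Q$ of $G[Y_i]$ extends to a path $u_iQu_{i+2}$ or $u_iQu_{i+1}u_{i+2}$, which we call a \emph{detour at $i$}.
Since $\pp(G[Y_i])\leq\alpha(G[Y_i])\leq n-1$, at most $n-1$ detours at $i$ cover $Y_i$.
If we replace the segment $u_iu_{i+1}u_{i+2}$ of $P$ by a detour at $i$, for any set of indices $i$ of the same parity, the result is still a path.
Hence $n-1$ paths cover all $Y_i$ with $i$ even, and $n-1$ paths cover all $Y_i$ with $i$ odd.
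Together with $P$, they show that $\pc(G-X)\leq 2n-1$.

(ii)
By Claim~\ref{claim}, each set $Y_i\cup\{u_i,u_{i+1}\}$ is now a clique.
Inserting the vertices of $Y_i$ between $u_i$ and $u_{i+1}$, for every $i$, turns $P$ into a Hamiltonian path of $G-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-if}]
Take the paths given by Lemma~\ref{lem-paths}, and assign each remaining vertex to one path on which it has a neighbor.
This partitions $V(G)$ into at most $R(n,n)^{2n}$ sets, each inducing a graph to which Lemma~\ref{lem-insert} applies.
Adding up the resulting bounds proves (i) and (ii).
\end{proof}

\subsection{The ``only if'' parts of Theorem~\ref{main}}

We use essentially the examples of \cite{CF}, for which only lower bounds are needed.
For $n\geq 2$ and $1\leq i\leq 4$, form a connected graph $L^{(i)}_n$ from $n$ disjoint copies of $F^{(i)}_n$ in a row, by joining $z_n$ in each copy to $y_n$ in the next.

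\begin{lem}\label{lem-chain}
\begin{enumerate}[\upshape(i)]
\item Each of $K_{1,n}$, $K^*_n$, $L^{(1)}_n$, $L^{(2)}_n$ has path cover number at least $n/2$.
\item Each of $L^{(3)}_n$, $L^{(4)}_n$ has path partition number at least $n+1$.
\item Every connected induced subgraph of $L^{(i)}_n$ with at most $n$ vertices is isomorphic to an induced subgraph of $F^{(i)}_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each of these graphs has at least $n$ vertices of degree one, and a path contains at most two of them.

(ii) Deleting the $2n$ copies of $y_1$ and $z_1$ leaves $3n+1$ components, namely the $2n$ copies of $x_1,x_2$ and $n+1$ paths.
The same deletion cuts a partition into $p$ paths into at most $p+2n$ paths.
Hence $p+2n\geq 3n+1$.

(iii) If the subgraph contains $x_1$ or $x_2$ from some copy of $F^{(i)}_n$, then it is too small to leave that copy.
Otherwise it is a path on at most $n$ vertices, and so is isomorphic to a subpath of an arm.
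\end{proof}

The following proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
The ``only if'' parts of Theorem~\ref{main} hold.
\end{prop}

\begin{proof}
Suppose that $\HH$ satisfies (A1) or (A2) with the bound $c$.
Choose $n\geq 2$ larger than $2c$ and than the order of every member of $\HH$.
By Lemma~\ref{lem-chain}(i) and $\pc\leq\pp$, none of $K_{1,n}$, $K^*_n$, $L^{(1)}_n$, $L^{(2)}_n$ is $\HH$-free.
In the case of (A2), Lemma~\ref{lem-chain}(ii) shows the same for $L^{(3)}_n$ and $L^{(4)}_n$.
Finally, the members of $\HH$ are connected, so by Lemma~\ref{lem-chain}(iii), if $L^{(i)}_n$ is not $\HH$-free, then neither is $F^{(i)}_n$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{sec3}

Here the role of Fact~\ref{fact-alpha} is played by a result of P\'osa, whose proof we recall.

\begin{lem}[P\'osa~\cite{P}]\label{lem-posa}
Every graph $G$ satisfies $\cp(G)\leq\alpha(G)$.
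\end{lem}

\begin{proof}
Let $v$ be an end of a longest path of $G$.
All neighbors of $v$ lie on this path.
Hence there is a cycle, an edge or a single vertex $C$ containing $v$ and all its neighbors.
Then $\alpha(G-V(C))<\alpha(G)$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $\cc\leq\cp$, (ii) implies (i).

Assume (i), with the bound $c$, and choose $n\geq 2$ with $n>2c$.
We have $\cc(P_n)\geq n/2$.
Also $\cc(K_{1,n})\geq n$ and $\cc(K^*_n)\geq n$, because no cycle or edge of these graphs contains two of their leaves.
So none of the three graphs is $\HH$-free, which is (iii).

Assume (iii), and let $G$ be a connected $\HH$-free graph.
For the set $D$ of Lemma~\ref{lem-degree}, the graph $G[D]$ has maximum degree less than $R(n,n)$ and, being $P_n$-free, diameter at most $n-2$.
Thus $|D|\leq R(n,n)^{n-2}$.
As $D$ is dominating and $G$ is $K_{1,n}$-free, Lemma~\ref{lem-posa} gives
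\[
\cp(G)\leq\alpha(G)\leq(n-1)|D|\leq(n-1)R(n,n)^{n-2}.
\]
This proves (ii).
\end{proof}

\end{document}
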